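\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short solution to the twisted conjugacy problem\\ in braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez-Meneses and Ventura that the twisted conjugacy problem in the
braid group $B_n$ is solvable. A twisted conjugator is shrunk to the identity by alternately taking meets and joins
with powers of the half twist. One induction shows that the twisted conjugates met along the way stay in an explicit
finite set, so the problem becomes a search for a path in a finite graph.
\end{abstract}


\section{Introduction}

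Given an automorphism $\varphi$ of a group $G$, write $u\sim_\varphi v$ when $v=\varphi(x)^{-1}ux$ for some $x\in G$.
The \emph{twisted conjugacy problem} for $G$ asks for an algorithm that reads $\varphi$ (as the list of images of the
generators) together with $u$ and $v$, and tells whether $u\sim_\varphi v$. Taking $\varphi=\mathrm{Id}$ gives the
ordinary conjugacy problem. Much of the interest of the twisted version comes from the work of Bogopolski, Martino and
Ventura~\cite{BMV}, where it is the main tool for deciding conjugacy in extensions of $G$.

This note is about the braid groups
$$
B_n=\left\langle \sigma_1,\ldots,\sigma_{n-1} \;\left|\;
\begin{array}{ll}
\sigma_i\sigma_j=\sigma_j\sigma_i & \text{if } |i-j|\geq 2\\
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j & \text{if } |i-j|=1
\end{array}\right.\right\rangle ,\qquad n\geq 2 .
$$
Let $\varepsilon$ be the automorphism of $B_n$ with $\varepsilon(\sigma_i)=\sigma_i^{-1}$ for all $i$. Up to
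conjugation, it is the only nontrivial one.

\begin{theorem}[Dyer, Grossman~\cite{DG}]\label{out}
Every automorphism of $B_n$ has the form $g\mapsto w^{-1}\theta(g)w$, with $w\in B_n$ and
$\theta\in\{\mathrm{Id},\varepsilon\}$.
\end{theorem}

Our aim is a new proof of the following result of Gonz\'alez-Meneses and Ventura~\cite{GMV}.

\medskip\noindent
\textbf{Theorem~\ref{tcp}.} \emph{There is an algorithm which, given $n$, $\varphi\in \mathrm{Aut}(B_n)$ and
$u,v\in B_n$, decides whether $u\sim_\varphi v$ and, if so, finds $x\in B_n$ with $v=\varphi(x)^{-1}ux$.}
\medskip

As in~\cite{GMV}, Theorem~\ref{out} reduces this to the cases $\varphi=\mathrm{Id}$, which was settled by
Garside~\cite{Garside}, and $\varphi=\varepsilon$, where the difficulty lies. The model for the second case is the
theorem of El-Rifai and Morton~\cite{EM} that two conjugate braids can be joined by small conjugations without leaving
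a finite set. In~\cite{GMV} an analogue for $\varepsilon$ is proved for the so-called palindromic-free braids, through
a detailed study of left, right and mixed normal forms.

Another proof can be assembled from later literature, although we have not seen it written down. The group $B_n$ is
the vertex set of a locally finite Helly graph (Huang and Osajda~\cite{HO}, Haettel~\cite{Haettel}), and $\varepsilon$
acts on this graph. Hence $B_n\rtimes\langle\varepsilon\rangle$ is biautomatic, by a theorem of Chalopin, Chepoi,
Genevois, Hirai and Osajda~\cite{CCGHO}. It therefore has solvable conjugacy problem
(\cite{GS}, \cite[Theorem~2.5.7]{Epstein}), and this decides $\sim_\varepsilon$ by~\cite[Proposition~4.1]{BMV}.
Blufstein and Valiunas~\cite{BV} argue in this way for a class of large-type Artin groups, with systolic complexes in
place of Helly graphs. On this route the work is done by the biautomaticity theorem.

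The proof below needs no normal forms, Helly graphs or automata. Besides Theorem~\ref{out}, it uses only the four
classical facts listed in Section~2. The idea is to shrink a conjugator by truncating it alternately from above and
from below in the prefix order. The automorphism $\varepsilon$ turns this order upside down, so it exchanges the two
kinds of truncation. Since they alternate, the exchange only shifts the process by half a step, and the resulting error
does not accumulate.

Some of the ingredients are borrowed. The metric of Section~2 is that of the Helly graph in~\cite{HO,Haettel}. The
truncations were found by writing the normal clique-paths of~\cite[Section~8]{CCGHO} in terms of meets and joins. The
passage from a bounded chain of conjugates to an algorithm is the usual one~\cite{EM,GS}. What this note adds is the
explicit recursion~\eqref{rec} and the direct estimate in Proposition~\ref{chain}, which replace both the normal form
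analysis and the general theory.

Section~2 recalls the prefix order and its metric. Section~3 contains the main argument, and Section~4 the algorithm.
In Section~5 we record how the application to extensions of $B_n$ given in~\cite{GMV} follows.


\section{The prefix order on braids}

A braid is {\bf positive} if it is represented by a (possibly empty) word in $\sigma_1,\ldots,\sigma_{n-1}$ without
inverses. The {\bf prefix order} is given by $a\preccurlyeq b$ when $a^{-1}b$ is positive, and the {\bf half twist} is
the positive braid $\Delta=\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_{n-1}\cdots\sigma_1)$. We take the following facts
from~\cite{Garside}, \cite{EM} and~\cite[Chapter~9]{Epstein}.
\begin{itemize}
\item[(a)] $(B_n,\preccurlyeq)$ is a lattice: any two braids have a greatest lower bound (meet) $a\wedge b$ and a least
upper bound (join) $a\vee b$.
\item[(b)] Conjugation by $\Delta$ permutes the $\sigma_i$, and $\varepsilon(\Delta)=\Delta^{-1}$. (The latter says
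that the word for $\Delta$, read backwards, still represents $\Delta$.)
\item[(c)] Each $g\in B_n$ satisfies $\Delta^{-k}\preccurlyeq g\preccurlyeq\Delta^k$ for some $k\geq 0$.
\item[(d)] The word problem in $B_n$ is solvable, uniformly in $n$.
\end{itemize}

Left multiplications are automorphisms of the ordered set $(B_n,\preccurlyeq)$, and by (b) so is right multiplication
by $\Delta$. All these maps therefore preserve meets and joins. On the other hand, $a^{-1}b$ is positive if and only if
$\varepsilon(a^{-1}b)^{-1}=\varepsilon(b)^{-1}\varepsilon(a)$ is, since $g\mapsto\varepsilon(g)^{-1}$ just reads words
backwards. So $\varepsilon$ reverses the order, and
\begin{equation}\label{dual}
\varepsilon(a\wedge b)=\varepsilon(a)\vee\varepsilon(b),\qquad
\varepsilon(a\vee b)=\varepsilon(a)\wedge\varepsilon(b).
\end{equation}

\begin{definition}
For $a,b\in B_n$, let $d(a,b)$ be the least integer $k\geq 0$ such that $a\preccurlyeq b\Delta^k$ and
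$b\preccurlyeq a\Delta^k$. Put $|g|=d(1,g)$ and $\mathcal B(R)=\{g\in B_n : |g|\leq R\}$.
\end{definition}

Such a $k$ exists by (c), and the two inequalities persist when $k$ is increased. If $a\preccurlyeq b\Delta^k$ and
$b\preccurlyeq c\Delta^l$ then $a\preccurlyeq c\Delta^{k+l}$, so $d$ is a metric. It is invariant under left
multiplication and under right multiplication by $\Delta$. In particular $d(a,b)=|a^{-1}b|$. Note also that
$|g|\leq k$ means $\Delta^{-k}\preccurlyeq g\preccurlyeq\Delta^k$.

\begin{lemma}\label{lip}
If $d(a,a')\leq k$ and $d(b,b')\leq k$, then $d(a\wedge b,a'\wedge b')\leq k$ and $d(a\vee b,a'\vee b')\leq k$.
\end{lemma}

\begin{proof}
We have $a\wedge b\preccurlyeq a'\Delta^k\wedge b'\Delta^k=(a'\wedge b')\Delta^k$, and symmetrically
$a'\wedge b'\preccurlyeq(a\wedge b)\Delta^k$. The same holds with $\vee$ in place of $\wedge$.
\end{proof}

\begin{lemma}\label{ball}
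For each integer $R\geq 0$, the set $\mathcal B(R)$ is finite and can be listed by an algorithm.
\end{lemma}

\begin{proof}
A braid $g$ lies in $\mathcal B(R)$ when both $\Delta^Rg$ and $g^{-1}\Delta^R$ are positive. Equivalently,
$g=\Delta^{-R}p$ where $p$ is an initial segment of a positive word representing $\Delta^{2R}$. The relations of $B_n$
preserve exponent sums, so every such word has exactly $Rn(n-1)$ letters. By (d) we can find all these words and
discard repetitions among the braids $g$.
\end{proof}


\section{Twisted conjugacy and alternating truncations}

Fix $x\in B_n$ and let $m=|x|$. Put $x_m=y_m=x$, and for $k=m-1,\ldots,1,0$ define
\begin{equation}\label{rec}
y_k=x_{k+1}\wedge\Delta^{k},\qquad\qquad x_k=y_k\vee\Delta^{-k}.
\end{equation}
The second equality also holds for $k=m$, because $\Delta^{-m}\preccurlyeq x$.

\begin{lemma}\label{steps}
We have $x_0=1$. Moreover, $d(x_k,x_{k+1})\leq 1$ for $0\leq k<m$, and $d(x_k,y_k)\leq 1$ for $0\leq k\leq m$.
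\end{lemma}

\begin{proof}
For every $k$ we have $y_k\preccurlyeq\Delta^k$, and hence $\Delta^{-k}\preccurlyeq x_k\preccurlyeq\Delta^k$. This
gives $x_0=1$. For $k<m$, the bounds $\Delta^{-k-1}\preccurlyeq x_{k+1}\preccurlyeq\Delta^{k+1}$ show that
$y_k\Delta=x_{k+1}\Delta\wedge\Delta^{k+1}$ is an upper bound for both $x_{k+1}$ and $\Delta^{-k}$. Thus
$$
y_k\preccurlyeq x_{k+1}\preccurlyeq y_k\Delta \qquad\text{and}\qquad y_k\preccurlyeq x_k\preccurlyeq y_k\Delta .
$$
Any two braids $a,b$ between $y_k$ and $y_k\Delta$ are at distance at most $1$, since
$a\preccurlyeq y_k\Delta\preccurlyeq b\Delta$ and vice versa. Finally, $d(x_m,y_m)=0$.
\end{proof}

So $x_0,\ldots,x_m$ is a path from $1$ to $x$ with steps in $\mathcal B(1)$. The next result is the heart of the proof.

\begin{proposition}\label{chain}
Let $\theta\in\{\mathrm{Id},\varepsilon\}$, and suppose that $u$ and $\theta(x)^{-1}ux$ both lie in $\mathcal B(r)$.
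Then $\theta(x_k)^{-1}ux_k\in\mathcal B(r+2)$ for $k=0,\ldots,m$.
\end{proposition}

\begin{proof}
Let $f(z)=u^{-1}\theta(z)$, so that $d(f(z),z)=|\theta(z)^{-1}uz|$. We have to show that $d(f(x_k),x_k)\leq r+2$, and
we know that
\begin{equation}\label{base}
d(f(x),x)\leq r,\qquad\quad d(u^{-1}\Delta^j,\Delta^j)=|u|\leq r\quad\text{for all } j\in\mathbb Z .
\end{equation}

Suppose first that $\theta=\varepsilon$. We compare $f(x_k)$ with $y_k$ rather than with $x_k$, and claim that
\begin{equation}\label{claim}
d(f(x_k),y_k)\leq r+1 .
\end{equation}
For $k=m$ this follows from~\eqref{base}. Let $k<m$ and assume the claim for $k+1$. By~\eqref{dual} and (b), the map
$f$ exchanges $\wedge$ with $\vee$ and sends $\Delta^j$ to $u^{-1}\Delta^{-j}$. So~\eqref{rec} gives
$$
\begin{array}{ccccccc}
f(x_k) & = & \big(\, f(x_{k+1}) & \vee & u^{-1}\Delta^{-k}\,\big) & \wedge & u^{-1}\Delta^{k},\\[4pt]
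y_k    & = & \big(\, y_{k+1}    & \vee & \Delta^{-k-1}\,\big)     & \wedge & \Delta^{k}.
\end{array}
$$
The two right-hand sides have the same shape. Their first entries are at distance at most $r+1$, by induction. Their
second entries are at distance at most $r+1$, by~\eqref{base} and $d(\Delta^{-k},\Delta^{-k-1})=1$. Their third entries
are at distance at most $r$, by~\eqref{base}. Two applications of Lemma~\ref{lip} now prove~\eqref{claim}. Since
$d(y_k,x_k)\leq 1$ by Lemma~\ref{steps}, we get $d(f(x_k),x_k)\leq r+2$.

If $\theta=\mathrm{Id}$, no shift is needed. For $k<m$, compare
$f(x_k)=(f(x_{k+1})\wedge u^{-1}\Delta^k)\vee u^{-1}\Delta^{-k}$ with $x_k=(x_{k+1}\wedge\Delta^k)\vee\Delta^{-k}$.
The same induction gives $d(f(x_k),x_k)\leq r$.
\end{proof}


\section{The algorithm for $B_n$}

\begin{theorem}\label{tcp}
There is an algorithm which, given $n$, $\varphi\in \mathrm{Aut}(B_n)$ and $u,v\in B_n$, decides whether
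$u\sim_\varphi v$ and, if so, finds $x\in B_n$ with $v=\varphi(x)^{-1}ux$.
\end{theorem}

\begin{proof}
We begin with the reduction of~\cite{GMV}. Enumerate the pairs $(w,\theta)\in B_n\times\{\mathrm{Id},\varepsilon\}$,
using (d) to test whether $\varphi(\sigma_i)=w^{-1}\theta(\sigma_i)w$ for all $i$. By Theorem~\ref{out} some pair passes
the test. For this pair,
$$
v=\varphi(x)^{-1}ux \quad\Longleftrightarrow\quad wv=\theta(x)^{-1}(wu)x .
$$
Replacing $u,v$ by $wu,wv$, we may assume that $\varphi=\theta$.

Using Lemma~\ref{ball} and (d), find $r$ with $u,v\in\mathcal B(r)$ and build the following finite directed graph
$\Gamma$. Its vertex set is $\mathcal B(r+2)$. For each $s\in\mathcal B(1)$, it has an arrow labelled $s$ from $g$ to
$\theta(s)^{-1}gs$ whenever both braids are vertices.

If $\Gamma$ has a directed path from $u$ to $v$, with successive labels $s_1,\ldots,s_l$, then $x=s_1\cdots s_l$
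satisfies $v=\theta(x)^{-1}ux$. Conversely, suppose that $v=\theta(x)^{-1}ux$ for some $x$, and let $x_0,\ldots,x_m$ be
as in Section~3. By Proposition~\ref{chain}, the braids $u_k=\theta(x_k)^{-1}ux_k$ are vertices of $\Gamma$. By
Lemma~\ref{steps}, $u_0=u$ and $x_k^{-1}x_{k+1}\in\mathcal B(1)$, so there is an arrow with this label from $u_k$ to
$u_{k+1}$. As $u_m=v$, this is a directed path from $u$ to $v$.

It therefore suffices to search the finite graph $\Gamma$ for such a path, and to multiply its labels if there is one.
\end{proof}

The graph $\Gamma$ has at most $n^{(r+2)n(n-1)}$ vertices, by the proof of Lemma~\ref{ball}; we have made no attempt at
efficiency. Note also that the path $x_0,\ldots,x_m$ depends only on $x$, and not on $u$. Hence the same search, with
vertex set $\mathcal B(r+2)^t$, decides whether $t$ equations $v_i=\varphi(x)^{-1}u_ix$ have a common solution $x$.


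\section{Conjugacy in extensions of $B_n$}

For completeness we recall how~\cite{GMV} derives its two other theorems from Theorem~\ref{tcp}. Nothing in this
section is new. A subgroup $A\leqslant\mathrm{Aut}(F)$ is {\bf orbit decidable} if one can decide, for $u,v\in F$,
whether $v$ is conjugate to $\alpha(u)$ for some $\alpha\in A$. We need the split case of~\cite[Theorem~3.1]{BMV}.

\begin{theorem}[Bogopolski, Martino, Ventura~\cite{BMV}]\label{ses}
Let $G=F\rtimes H$, with $F$ and $H$ finitely generated. Assume that
\begin{itemize}
\item[(i)] the twisted conjugacy problem is solvable in $F$;
\item[(ii)] the conjugacy problem is solvable in $H$;
\item[(iii)] for $1\neq h\in H$, the index of $\langle h\rangle$ in the centralizer $C_H(h)$ is finite, and a set of
coset representatives can be computed from $h$.
\end{itemize}
Then $G$ has solvable conjugacy problem exactly when the group of automorphisms of $F$ induced by conjugation in $G$ is
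orbit decidable.
\end{theorem}

Torsion-free hyperbolic groups satisfy (ii) and (iii), by~\cite[Proposition~4.11]{BMV}.

\begin{corollary}[Gonz\'alez-Meneses, Ventura~\cite{GMV}]
Finitely generated subgroups of $\mathrm{Aut}(B_n)$ are orbit decidable. If $H$ is finitely generated and satisfies
{\rm (ii)} and {\rm (iii)}, then the conjugacy problem is solvable in every semidirect product $B_n\rtimes H$.
\end{corollary}

\begin{proof}
Let $A\leqslant\mathrm{Aut}(B_n)$ be given by finitely many generators, and find a pair $(w,\theta)$ for each of them
as in the proof of Theorem~\ref{tcp}. If $\theta=\mathrm{Id}$ for all of them, the $A$-orbit of $u$ lies in the
conjugacy class of $u$. Otherwise it meets the classes of $u$ and $\varepsilon(u)$, and no other. So at most two
instances of Theorem~\ref{tcp}, with $\varphi=\mathrm{Id}$, decide whether $v$ is conjugate into this orbit. The second
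assertion follows from the first, together with Theorems~\ref{tcp} and~\ref{ses}.
\end{proof}


\end{document}
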